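\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\begin{center}
{\bf\large HAMILTONICITY OF $(2,s,3)$-CAYLEY GRAPHS\\[1mm] BY COUNTING FLOWS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $G$ be a finite group generated by an involution $a$ and an element $b$ of
order $s\geq 3$, with $ab$ of order $3$. Glover and Maru\v si\v c proved that
$Cay(G,\{a,b,b^{-1}\})$ is hamiltonian if $|G|\equiv 2 \pmod 4$, and that it
has a cycle through all but two adjacent vertices if $|G|\equiv 0\pmod 4$.
We give a short proof which uses only elementary graph theory and linear
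algebra. The theorem of Payan and Sakarovitch, on which the original proof
rests, is obtained along the way by counting pairs of flows modulo a large
prime. Both congruence classes are handled by the same count, and no
exceptional graphs arise.
\end{abstract}

\section{Introductory remarks}
\label{sec:intro}

A question of Lov\'asz \cite{LL70}, dating from 1969, asks for a Hamilton path
in every finite connected vertex-transitive graph. There has been much recent
progress on long cycles in these graphs (see \cite{LM26,MZ26}). For Hamilton
paths and cycles in cubic Cayley graphs, one of the main results is the
following theorem of Glover and Maru\v si\v c \cite{GM07}. A group is said to
have a {\em $(2,s,3)$-presentation} if it is generated by elements $a$ and $b$
such that $a$, $b$ and $ab$ have orders $2$, $s$ and $3$, respectively.

\begin{theorem}
\label{the:main}
Let $G=\la a,b\ra$ be a finite group with a $(2,s,3)$-presentation, where
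$s\geq3$, and let $X=Cay(G,\{a,b,b^{-1}\})$.
\begin{itemize}
\item[(i)] If $|G|\equiv2\pmod 4$, then $s\equiv 2\pmod 4$ and $X$ has a
Hamilton cycle.
\item[(ii)] If $|G|\equiv0\pmod 4$, then $X$ has a cycle of length $|G|-2$
which misses two adjacent vertices, and $X$ has a Hamilton path.
\end{itemize}
\end{theorem}

Hamilton cycles were later found in case (ii) when $4$ divides $s$
\cite{GKM09} and when $s$ is odd \cite{GKMM12}. Our aim here is only to
simplify the proof of Theorem~\ref{the:main}.

The proof in \cite{GM07} reduces the problem to finding a suitable induced
tree in an auxiliary cubic graph, the hexagon graph. The tree is supplied by a
theorem of Payan and Sakarovitch \cite{PS75} on cyclically $4$-connected cubic
graphs. To apply that theorem, the authors use the result of Nedela and
\v Skoviera \cite{NS95} that cyclic connectivity equals girth in cubic
vertex-transitive graphs. They also classify the cubic arc-transitive graphs of
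girth at most $5$, make a further reduction for case (ii), and treat four small
graphs individually. A more recent route to the tree is given by Nedela,
Seifrtov\'a and \v Skoviera \cite{NSS23}. They derive the Payan--Sakarovitch
theorem, and the refinement needed in case (ii), from the theory of maximum
genus, for which they quote the theorems of Jungerman \cite{MJ78}, Xuong
\cite{NX79} and Nebesk\'y \cite{LN81}.

We keep the reduction to the hexagon graph, which is due to Glover and
Maru\v si\v c, but assume none of the results just mentioned. Each vertex of a
cubic graph defines an alternating form on its space of flows, and the tree
exists as soon as some linear combination of these forms is nondegenerate. We
find such a combination by averaging over a finite field. All that has to be
estimated is the number of pairs of flows which are proportional at every
vertex, and this takes a few lines.

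Several ingredients are borrowed. The link between decycling cubic graphs and
matroid parity is due to Ueno, Kajitani and Gotoh \cite{UKG88}, and the
encoding of matroid parity by a sum of alternating forms to Lov\'asz
\cite{LL79}. The formula for the average size of a kernel comes from Linial
and Weitz \cite{LW00} (see Rossmann \cite[Section~2.2]{TR18}). Our
connectivity argument is the usual one with atoms, going back to Watkins
\cite{MW70} and Mader \cite{WM71}. What appears to be new is the count of pairs
of flows, and its use in place of maximum genus or a min-max theorem.

In Section~\ref{sec:ex} we pass from cycles in $X$ to trees in the hexagon
graph and illustrate the method on two examples. The trees are shown to exist
in Section~\ref{sec:cyclic}, and Theorem~\ref{the:main} is deduced in
Section~\ref{sec:proof}.

\section{The method of proof illustrated}
\label{sec:ex}

Graphs are finite and loopless, and may have parallel edges. Let $G$ and $X$ be
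as in Theorem~\ref{the:main}, and put $t=ab$. We call the edges $\{g,ga\}$ of
$X$ the {\em $a$-edges}. To each coset $g\la t\ra$ corresponds the {\em hexagon}
\[
 g,\ ga,\ gt,\ gta,\ gt^2,\ gt^2a,
\]
which is a $6$-cycle of $X$ since $a\notin\la t\ra$. It contains three
$a$-edges. A vertex $g$ lies on exactly two hexagons, those of $g\la t\ra$ and
$ga\la t\ra$, and both of them contain the $a$-edge $\{g,ga\}$.

The {\em hexagon graph} $Hex(X)$ has the hexagons as its vertices and the
$a$-edges as its edges, each $a$-edge joining the two hexagons on which it
lies. It is a cubic graph of order $|G|/3$. It is connected, because $X$ is
connected, each edge of $X$ lies on a hexagon, and two hexagons with a common
vertex are adjacent. It is edge-transitive, because left multiplication by $G$
permutes the hexagons and is transitive on the $a$-edges.

The following is the construction of \cite{GM07}, stated without reference to
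surfaces.

\begin{proposition}
\label{pro:tree}
If a set $S$ of hexagons induces a tree in $Hex(X)$, then $X$ has a cycle which
misses precisely the endvertices of those $a$-edges that are edges of
$Hex(X)-S$.
\end{proposition}

\begin{proof}
We show by induction on $|S|$ that there is a cycle whose vertices are
precisely those on the hexagons of $S$, and which contains every $a$-edge lying
on exactly one hexagon of $S$. If $|S|=1$, take the hexagon itself. Otherwise
let $H$ be a leaf of the tree, let $e$ be the edge of the tree at $H$, and let
$C$ be the cycle for $S\setminus\{H\}$. Then $C$ contains $e$. As the tree is
induced, $C$ meets $H$ only in the endvertices of $e$. Replacing $e$ in $C$ by
the path $H-e$ gives the cycle for $S$.

Finally, $g$ lies on no hexagon of $S$ if and only if both hexagons containing
$\{g,ga\}$ are outside $S$.
\end{proof}

We therefore want an induced tree whose complement spans no edge in case (i),
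and one edge $uv$ in case (ii). In the latter case we begin by deleting $u$ and
$v$. We then look for vertices at which the values of a flow serve as
coordinates on the space of all flows, and delete these as well.

\begin{example}
Let $G=\ZZ_6$, $a=3$ and $b=1$. Then $Hex(X)$ consists of two vertices joined
by three edges. Its flows form a $2$-dimensional space, and the values on two
edges at a vertex $z$ are coordinates on this space. Deleting $z$ leaves a
single hexagon, which is a Hamilton cycle of $X\cong K_{3,3}$.
\end{example}

\begin{example}
Let $G=S_4$, $a=(12)$ and $b=(1234)$, so that $Hex(X)$ is the cube. Deleting
two adjacent vertices leaves two squares with a common edge, and the flows
again form a $2$-dimensional space. The values on two edges at an endvertex $z$
of the common edge are coordinates. Deleting $z$ leaves a path of five
hexagons, which gives a cycle of length $22$ in $X$.
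\end{example}

\section{Cyclic connectivity and cyclic stability}
\label{sec:cyclic}

For a set $A$ of vertices of a graph, let $d(A)$ be the number of edges with
exactly one endvertex in $A$. A connected cubic graph of order $n$ is
{\em cyclically $4$-connected} if
\begin{equation}
\label{equ:cut}
 d(A)\geq 4 \qquad\mbox{whenever } 2\leq |A|\leq n-2 .
\end{equation}
(This agrees with the usual definition, since a set $A$ with $|A|\geq2$ and
$d(A)\leq3$ spans more than $|A|-1$ edges, and hence a cycle.) We start with a
known fact about transitive graphs (compare \cite{NS95}), which has a short
direct proof.

\begin{proposition}
\label{pro:cut}
Every connected edge-transitive cubic graph $Y$ is cyclically $4$-connected.
\end{proposition}

\begin{proof}
Let $V=V(Y)$ and $n=|V|$. All classes of parallel edges have the same size,
which divides $3$. So either $n=2$, and there is nothing to prove, or $Y$ is
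simple.

Suppose that (\ref{equ:cut}) fails. Choose a violating set $A$ with $c=d(A)$
minimal and, subject to this, with $|A|$ minimal. Since $c\leq3$, every
nonempty proper subset $B$ of $V$ has $d(B)\geq c$. We have $|A|\leq n/2$,
because the complement of $A$ also violates (\ref{equ:cut}), and $|A|\geq3$,
because $Y$ is simple.

Some edge $e$ has both endvertices in $A$, and some edge leaves $A$. By
edge-transitivity, an automorphism maps $A$ to a set $B$ containing exactly one
endvertex of $e$. Thus $A\cap B$ and $A\setminus B$ are nonempty. As
$|B|=|A|\leq n/2$, so are $B\setminus A$ and $V\setminus(A\cup B)$. Replacing
$B$ by its complement if necessary, which only permutes these four sets, we may
assume that $|A\cap B|\geq2$. Then $d(A\cap B)>c$ by the choice of $A$, while
$d(A\cup B)\geq c$. This contradicts the inequality
\[
 d(A\cap B)+d(A\cup B)\leq d(A)+d(B)=2c,
\]
which holds edge by edge.
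\end{proof}

Next comes the linear algebra. For linear functionals $\lambda$ and $\mu$ we
identify $\lambda\wedge\mu$ with the alternating form
$(f,h)\mapsto\lambda(f)\mu(h)-\mu(f)\lambda(h)$.

\begin{proposition}
\label{pro:forms}
Let $W$ be a vector space of dimension $2r$ over $\FF_p$, where $p>r$ is a
prime, and let $\omega_i=\lambda_i\wedge\mu_i$ with $\lambda_i,\mu_i\in W^*$,
for $1\leq i\leq m$. Let $N$ be the number of pairs $(f,h)\in W\times W$ such
that $\omega_i(f,h)=0$ for all $i$. If $N<p^{2r+2}$, then there is a set $J$ of
$r$ indices such that the functionals $\lambda_i,\mu_i$ $(i\in J)$ form a basis
of $W^*$.
\end{proposition}

\begin{proof}
For $x\in\FF_p^m$ let $K_x$ be the radical of $\sum_i x_i\omega_i$. For
$f\in W$ let $\rho(f)$ be the rank of the family of $m$ functionals
$\omega_i(f,\cdot)$. Then $f\in K_x$ for exactly $p^{m-\rho(f)}$ vectors $x$,
and these functionals have exactly $p^{2r-\rho(f)}$ common zeros $h$. Hence
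\[
 \frac1{p^m}\sum_x|K_x| \;=\; \sum_f p^{-\rho(f)} \;=\; \frac{N}{p^{2r}}
 \;<\; p^2 .
\]
So $\dim K_x\leq1$ for some $x$. An alternating form has even rank, and
therefore $K_x=0$.

In a suitable basis of $W^*$, the nondegenerate form $\sum_i x_i\omega_i$
equals $\sum_{j=1}^r\xi_j\wedge\eta_j$. Its $r$-th exterior power is thus
$r!\,\xi_1\wedge\eta_1\wedge\cdots\wedge\xi_r\wedge\eta_r\neq0$. Expanding
this power in terms of the $\omega_i$, we find a nonzero product
$\omega_{i_1}\wedge\cdots\wedge\omega_{i_r}$. Its $2r$ linear factors are
independent, so we may take $J=\{i_1,\ldots,i_r\}$.
\end{proof}

A set of vertices inducing a forest is called {\em cyclically stable} in
\cite{PS75}. We can now produce the cyclically stable sets that we need.
Part (i) below is due to Payan and Sakarovitch \cite{PS75}. The existence of a
tree as in part (ii), for some edge $uv$, is the main result of \cite{NSS23}.

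\begin{proposition}
\label{pro:stable}
Let $Y$ be a cyclically $4$-connected cubic graph of order $n$.
\begin{itemize}
\item[(i)] If $n\equiv2\pmod4$, then some set $S\subseteq V(Y)$ induces a tree,
and $Y-S$ has no edges.
\item[(ii)] If $n\equiv0\pmod4$ and $uv$ is an edge of $Y$, then some set
$S\subseteq V(Y)$ induces a tree, and $uv$ is the only edge of $Y-S$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $Y'=Y$ in case (i) and $Y'=Y-\{u,v\}$ in case (ii). In the latter case
(\ref{equ:cut}) shows that exactly four edges leave $\{u,v\}$, and that each
component of $Y'$ receives at least three of them. So $Y'$ is connected in both
cases. For a connected graph $Z$ write $\beta(Z)=|E(Z)|-|V(Z)|+1$. Then
$\beta(Y')$ is $n/2+1$ in case (i) and $n/2-2$ in case (ii). In both cases it
is an even number $2r$, and
\begin{equation}
\label{equ:size}
 |V(Y')|/2\leq 2r+1 .
\end{equation}

Fix a prime $p>4^n$ and orient the edges of $Y$. A {\em flow} on a subgraph $Z$
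of $Y$ is a function $E(Y)\to\FF_p$ which vanishes outside $Z$ and has inflow
equal to outflow at every vertex. If $Z$ is connected, its flows form a space
of dimension $\beta(Z)$. Let $W$ be the space of flows on $Y'$, so that
$\dim W=2r$. For each $z\in V(Y')$ choose two of the three edges of $Y$ at $z$,
say $e_z$ and $e_z'$, and put
\[
 \omega_z(f,h)=f(e_z)h(e_z')-f(e_z')h(e_z)\qquad (f,h\in W).
\]
We estimate the number $N$ of pairs $(f,h)$ on which every $\omega_z$ vanishes.

Regard such a pair as a single flow $\varphi=(f,h)$ with values in $\FF_p^2$.
At each vertex $z$ of $Y'$ the vectors $\varphi(e_z)$ and $\varphi(e_z')$ lie
on a line through the origin. By conservation, so does the value on the third
edge. Let $Z_1,\ldots,Z_k$ be the components of the {\em support} of $\varphi$,
the subgraph formed by the edges on which $\varphi\neq0$. Nonzero values on
adjacent edges span the same line, so on $Z_i$ the flow $\varphi$ takes all its
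values in one of the $p+1$ lines through the origin. The number of pairs with a
given support is therefore at most
\[
 \prod_{i=1}^k (p+1)\,p^{\beta(Z_i)}\;\leq\; 2^k p^{\sigma},
 \qquad\mbox{where } \sigma=\sum_{i=1}^k\bigl(\beta(Z_i)+1\bigr).
\]
We claim that $\sigma\leq2r+1$. This is clear if $k\leq1$, since the flows on a
subgraph of $Y'$ form a subspace of $W$. If $k\geq2$, then each $Z_i$ contains
at least two vertices of $Y$ and misses at least two. By (\ref{equ:cut}) we
have $2|E(Z_i)|\leq3|V(Z_i)|-4$, that is,
\[
 \beta(Z_i)+1\leq |V(Z_i)|/2 .
\]
Summing over $i$ and using (\ref{equ:size}) proves the claim. There are at most
$2^{3n/2}$ supports, each with $k\leq n/2$, and so
\[
 N\leq 4^np^{2r+1}<p^{2r+2}.
\]

By Proposition~\ref{pro:forms} there is a set $J$ of $r$ vertices of $Y'$ such
that no nonzero flow in $W$ vanishes on all the edges meeting $J$. Since every
cycle carries a nonzero flow, the set $S=V(Y')\setminus J$ induces a forest. It
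is nonempty, its size being $(3n-2)/4$ in case (i) and $(3n-4)/4$ in case (ii).
Now $Y'$ has $|V(Y')|-1+2r$ edges, and at most $3r$ of them meet $J$. So the
forest has at least $|V(Y')|-1-r=|S|-1$ edges. It is therefore a tree, and
exactly $3r$ edges of $Y'$ meet $J$. The last statement means that every edge
of $Y$ at a vertex of $J$ has its other endvertex in $S$. Hence $Y-S$ has no
edge in case (i), and only the edge $uv$ in case (ii).
\end{proof}

\section{Proving Theorem~\ref{the:main}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
The graph $Y=Hex(X)$ is cubic, connected and edge-transitive, so it is
cyclically $4$-connected by Proposition~\ref{pro:cut}. Its order $n=|G|/3$ is
even, and hence $n\equiv|G|\pmod 4$.

Suppose that $|G|\equiv2\pmod4$. By Propositions~\ref{pro:stable}(i) and
\ref{pro:tree}, $X$ has a Hamilton cycle. Moreover, right multiplication by $a$
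is a product of $|G|/2$ transpositions of $G$, and so is an odd permutation,
whereas right multiplication by $ab$ is a product of $3$-cycles. Thus $b$ acts
as an odd permutation, and $s$ is even. Since $s$ divides $|G|$, we have
$s\equiv2\pmod4$.

Suppose that $|G|\equiv0\pmod4$. Apply Proposition~\ref{pro:stable}(ii) with
the $a$-edge $\{1,a\}$ as the edge $uv$. By Proposition~\ref{pro:tree}, $X$ has
a cycle which misses only the adjacent vertices $1$ and $a$. This cycle passes
through $b$. Starting with $a,1,b$ and continuing around the cycle, we obtain a
Hamilton path.
\end{proof}

\end{document}
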